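# Chapman-Enskog method to exponential accuracy for globally coupled oscillators with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small-inertia Chapman-Enskog expansion of the noisy mean-field Kuramoto model is constructed to all orders and justified rigorously. Let $m$, $K$ and $D$ be the inertia, coupling and noise strength, and let $\eta=mK+\sqrt{mD}$ be small. After an initial layer, and for all later times, the Fourier modes of the phase current are explicit functionals of the phase density up to an error of order $e^{-c/\eta}$. The constants are absolute, the natural frequency distribution is arbitrary, and the data need not be smooth or close to equilibrium. The resulting closed equation follows the kinetic solution with exponentially small error up to times of order $1/(K\eta)$. The series diverges, and an exact noiseless solution shows that the factorial growth of our error bound is optimal.

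## I. Introduction

The Chapman-Enskog method (CEM) replaces a kinetic equation by a closed equation for a density. Its output is a formal series, which does not tell us how well the density really determines the current. We answer this question for the Kuramoto model with inertia and noise [1,2],

$$
m\ddot\theta_j+\dot\theta_j=\Omega_j+\frac KM\sum_{l=1}^M\sin(\theta_l-\theta_j)+\zeta_j(t),\qquad j=1,\dots,M. \tag{1}
$$

The natural frequencies $\Omega_j$ have distribution $g$. The $\zeta_j$ are independent Gaussian white noises with correlation $2D\delta(t-t')$. We work in the limit $M\to\infty$, where the complex order parameter $Z$ is the population average of $e^{i\theta}$.

Bonilla [3] applied the CEM to this model in the hyperbolic scaling, in which $\epsilon=\sqrt{mD}$ is small and $mK$, $m\Omega$ are of order $\epsilon$. His equation for the phase density $P(\theta,\Omega,t)$, Eq. (21) of [3], can be written as

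$$
P_t+\partial_\theta\{[F-m(F_t+FF_\theta)]P\}=DP_{\theta\theta},\qquad F=\Omega+K\,{\rm Im}(Ze^{-i\theta}), \tag{2}
$$

with $F_t$ evaluated from $P_t=-(FP)_\theta$. The derivation is formal and stops at the first correction. Moreover, $F_t$ contains the average of $\Omega e^{i\theta}$, which need not exist when $g$ is Lorentzian.

For a particle in a prescribed force, formal corrections of higher order are classical [4–6] and have been revisited with cumulants [7]. The series can be summed for a harmonic force [8], and its relation to exact closures of kinetic equations is discussed in [9,10]. Stationary states of (1) have been expanded in the inertia [11] and in the order parameter [12].

Rigorous results include the leading-order limit for the kinetic Kuramoto equation [13], for Vlasov-Fokker-Planck equations [14], and for finitely many noiseless oscillators [15]. Birrell and Wehr [16] approximate Langevin paths to any power of $m$, on bounded time intervals, by a hierarchy of stochastic equations. The closest result is that of Mori, Sintavanuruk and Van [17]. They consider the linear kinetic equation for a prescribed incompressible flow in the hyperbolic scaling. They prove that the stationary current obeys the law in (2) with an $L^2$ error $O(\epsilon^2)$, following an earlier weak estimate for the density on bounded time intervals.

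Here we justify a closure of every order for the nonlinear, time-dependent problem. The estimate is uniform in time, in $g$ and in the ratio $D/K$, and truncation at an order proportional to $1/\eta$ makes it exponentially small. To our knowledge, no such estimate was available even for the first correction (2). Truncation near the smallest term is a known device in averaging [18] and for analytic slow manifolds [19]; see also the approximate inertial manifolds of [20]. The difficulty in our problem is that the velocities and natural frequencies are unbounded, while the phase density has no smoothness uniform in $D$. We avoid it by expanding an operator that almost annihilates the kinetic density, instead of the density itself.

Section II constructs the expansion and bounds the error in the current. Section III estimates the solutions of the reduced equation and proves that the series diverges. Section IV collects the conclusions.

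## II. Chapman-Enskog expansion to all orders for small inertia

We use the dimensionless quantities

$$
s=t/m,\quad \nu=m\Omega,\quad v=m(\dot\theta-\Omega),\quad \mu=mK,\quad \delta=mD=\epsilon^2,\quad \eta=\mu+\epsilon .
$$

From now on $g$ is the law of $\nu$. It may be any probability measure on the line, and $\nu$ ranges over its support. For each $\nu$, the mean-field dynamics is

$$
\begin{aligned}
&d\theta=(\nu+v)\,ds,\qquad dv=(\beta-v)\,ds+\sqrt{2\delta}\,dB_s,\\
&\beta=\mu\,{\rm Im}(Ze^{-i\theta}),\qquad Z=\int\langle e^{i\theta}\rangle_\nu\,g(d\nu).
\end{aligned} \tag{3}
$$

Here $B_s$ is a Wiener process and $\langle\cdot\rangle_\nu$ is the expectation at fixed $\nu$. The interaction is bounded and Lipschitz, so (3) has a unique global solution [21]. Apart from measurability in $\nu$, our only assumption on the initial law is

$$
\sup_\nu\,\langle|v(0)|^3\rangle_\nu\le1 . \tag{4}
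$$

Integrating the equation for $v$ gives $\langle|v(s)|^3\rangle_\nu^{1/3}\le e^{-s}\langle|v(0)|^3\rangle_\nu^{1/3}+\mu+2\epsilon$. Thus the third moment stays bounded, and any other finite bound in (4) reduces to 1 after a waiting time.

The characteristic function $f_k(\xi)=\langle e^{ik\theta+i\xi v}\rangle_\nu$, $k\in\mathbb Z$, therefore has three bounded continuous $\xi$ derivatives. By Itô's formula,

$$
\partial_sf={\cal K}f,\qquad {\cal K}=ik\nu+(k-\xi)\partial_\xi-\delta\xi^2+i\xi\beta, \tag{5}
$$

where $e^{ij\theta}$ acts as the shift $f_k\mapsto f_{k+j}$. The modes of the phase density are $P_k=f_k(0)$. Those of the current, relative to free rotation, are $J_k=\langle ve^{ik\theta}\rangle_\nu=-i\partial_\xi f_k(0)$. They satisfy

$$
\partial_sP_k=ik(\nu P_k+J_k), \tag{6}
$$

and our task is to express $J$ in terms of $P$.

Unless stated otherwise, $\mu,\delta>0$ and $\eta\le\eta_0$, a sufficiently small absolute constant. The letters $C,c$ denote positive absolute constants that may change from line to line. We set

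$$
N=\text{the largest integer below }2^{-14}/\eta,\qquad \kappa=\lfloor1/(8\epsilon)\rfloor . \tag{7}
$$

Then $N\ge2$, $2N\le\kappa$, $2N\delta\le\eta$ and $\delta\kappa\le\eta/8$.

### A. Deviation from local equilibrium

A Maxwellian with mean $\beta$ and variance $\delta$ is annihilated by $-i\partial_\xi-i\delta\xi-\beta$, which is a displaced form of the usual lowering operator [6]. We shall correct this operator within the following class.

A *symbol* is a finite formal sum of monomials

$$
e^{ij\theta}x^ay^b\int\Gamma(\nu,\nu_1,\dots,\nu_r)\prod_{l=1}^rP_{k_l}(\nu_l)\,g(d\nu_l), \tag{8}
$$

with bounded Borel kernels $\Gamma$. Its norm $|u|_R$ is the sum of $R^{a+b}\sup|\Gamma|$ over its monomials. For instance, $\beta$ has two monomials and $|\beta|_R=\mu$. We write $u\in{\cal A}_n$ if every monomial of $u$ satisfies

$$
|j|\le n,\qquad a+b\le n,\qquad |j|+\sum_l|k_l|\le2n .
$$

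The derivative $u'[\Phi]$ with respect to $P$ is obtained by replacing each factor $P_{k_l}(\nu_l)$ in turn by $\Phi_{k_l}(\nu_l)$ and adding the results.

A symbol $u=\sum_j\hat u_j(x,y)e^{ij\theta}$ acts on a function $U_k(\xi)$ by

$$
(uU)_k=\sum_j\hat u_j(x,y)\,U_{k+j},\qquad x=i\delta k,\quad y=i\delta(\xi-k). \tag{9}
$$

The notation $(uP)_k$ means this expression at $\xi=0$. The product of two such operators has the symbol

$$
u\#w=\sum_j\hat u_j(x,y)\,e^{ij\theta}\,w(\theta,x+i\delta j,y-i\delta j). \tag{10}
$$

Let $h$ be a symbol, to be chosen below and evaluated on the exact density $P(s)$. We define

$$
S=(-i\partial_\xi-H)f,\qquad H=2x+y+h . \tag{11}
$$

Then $S_k(0)=J_k-i\delta kP_k-(hP)_k$ is the error of the closure determined by $h$.

From (9) we have $[k,H]=iH_\theta$ and $H_\theta=h_\theta$. Hence

$$
\begin{aligned}
[{\cal K},-i\partial_\xi]&=-i\partial_\xi-2i\delta\xi-\beta,\\
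[{\cal K},H]&=-\nu h_\theta-y\partial_yH+ih_\theta\partial_\xi+i\xi[\beta,H].
\end{aligned}
$$

We insert these in $(\partial_s-{\cal K})S=(-\partial_sh-[{\cal K},-i\partial_\xi]+[{\cal K},H])f$ and replace $-i\partial_\xi f$ by $S+Hf$. Since $i\delta\xi=x+y$, this gives the exact equation

$$
(\partial_s-{\cal K}+1+h_\theta)S=-Ef, \tag{12}
$$

$$
E=\partial_sh+(1+y\partial_y+\nu\partial_\theta)H+h_\theta\#H-i\xi[\beta,H]-\beta-2(x+y). \tag{13}
$$

Equation (12) is the kinetic equation with an additional damping of rate close to one. We must now choose $h$ so that $E$ is small.

### B. Recursion and bounds for its terms

The part $2x+y$ of $H$ contributes to (13) through the identities

$$
\begin{gathered}
(1+y\partial_y)(2x+y)=2(x+y),\qquad i\xi[\beta,2x+y]=(x+y)\beta_\theta,\\
h_\theta\#(2x+y)=(2x+y)h_\theta+\delta h_{\theta\theta}.
\end{gathered}
$$

To calculate $\partial_sh$ we use (6) in the form

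$$
\partial_sP_k=(ik\nu-\delta k^2)P_k+ik(hP)_k+ikS_k(0).
$$

The result is

$$
E=Th-\Lambda h+Q(h,h)-\beta-(x+y)\beta_\theta+h'[ikS_k(0)]. \tag{14}
$$

Here $T$, $\Lambda$ and $Q$ are defined on monomials (8), and extended linearly, by

$$
\begin{aligned}
Tu&=\Big[1+b+i\Big(j\nu+\sum_lk_l\nu_l\Big)\Big]u,\\
\Lambda u&=-(2x+y)u_\theta+\delta\Big(j^2+\sum_lk_l^2\Big)u\\
&\quad+(x+y)\sum_\pm\hat\beta_{\pm1}e^{\pm i\theta}\,\frac{u(x\pm i\delta,y\mp i\delta)-u(x,y)}{\delta},\\
Q(u,w)&=u_\theta\#w+u'[ik(wP)_k].
\end{aligned} \tag{15}
$$

The bracket in $T$ multiplies the kernel $\Gamma$. The difference quotient is expanded as a polynomial in $\delta$, so it also makes sense at $\delta=0$.

The bracket in $T$ has real part at least one. Thus $T^{-1}$ does not increase any norm $|\cdot|_R$. The natural frequencies enter only through $T$, which is why no assumption on $g$ is needed. We define the expansion by

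$$
\begin{aligned}
Th_1&=\beta,\qquad Th_2=\Lambda h_1-Q(h_1,h_1)+(x+y)\beta_\theta,\\
Th_{n+1}&=\Lambda h_n-\sum_{p+q=n+1}Q(h_p,h_q),\qquad n\ge2,
\end{aligned} \tag{16}
$$

and the constitutive law of order $n$ by

$$
J_k^{(n)}(P)=i\delta kP_k+(h^{(n)}P)_k,\qquad h^{(n)}=h_1+\dots+h_n . \tag{17}
$$

Every kernel of $h_n$ has the bracket of $T$ in its denominator. Therefore $\Gamma\sum_lk_l\nu_l$ is bounded at fixed $\nu$. This justifies differentiating $h^{(n)}$ with respect to $s$ under the integral sign, even if $g$ has no first moment.

By inspection, $\Lambda$ maps ${\cal A}_n$ into ${\cal A}_{n+1}$ and $Q$ maps ${\cal A}_p\times{\cal A}_q$ into ${\cal A}_{p+q}$. Hence $h_n\in{\cal A}_n$. To absorb the shifts in (10), we use the radii

$$
R_n=\eta+(2N-n)\delta\in[\eta,2\eta],\qquad 1\le n\le2N .
$$

For $u\in{\cal A}_p$ and $w\in{\cal A}_q$ with $p,q\le N$, we claim that

$$
|\Lambda u|_{R_{p+1}}\le10\eta p\,|u|_{R_p},\qquad |Q(u,w)|_{R_{p+q}}\le2p\,|u|_{R_p}|w|_{R_q}. \tag{18}
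$$

The three terms of $\Lambda$ contribute the factors $6\eta p$, $4\delta p^2\le2\eta p$ and $2\mu p$. The last follows from $2R[(R+\delta)^d-R^d]/\delta\le2d(R+\delta)^d$, with $d=a+b$ and $R=R_{p+1}$.

In $Q$, take one monomial of $u$. The first term contributes the factor $|j|\,|w|_{R_q}$, because $R_{p+q}+\delta|j|\le R_q$. The second contributes $\sum_l|k_l|\,|w|_{R_q}$, because $\delta|k_l|\le\eta$. Adding them proves (18).

Put $\alpha_n=|h_n|_{R_n}$. Then $\alpha_1\le\mu$ and $\alpha_2\le10\eta\mu+2\mu^2+4\eta\mu$. For $2\le n<N$,

$$
\alpha_{n+1}\le10\eta n\,\alpha_n+(n+1)\sum_{p+q=n+1}\alpha_p\alpha_q .
$$

Since $\sum_{p+q=n+1}p!\,q!\le2\,n!+2(n-2)(n-1)!\le4\,n!$, induction yields

$$
\alpha_n\le\mu\,n!\,(16\eta)^{n-1},\qquad 1\le n\le N. \tag{19}
$$

By (7), successive right-hand sides have ratio at most $2^{-10}$. Consequently,

$$
\sum_{n=1}^N2^{8n}\alpha_n\le C\mu,\qquad
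\sum_{n=2}^N2^{8n}\alpha_n\le C\mu\eta,\qquad
\sum_{l=n+1}^N\alpha_l\le2\mu\,(n+1)!\,(16\eta)^n. \tag{20}
$$

We now take $h=h^{(N)}$. By (14) and (16), $E=E_0+h'[ikS_k(0)]$, where

$$
E_0=-\Lambda h_N+\sum_{p,q\le N,\ p+q>N}Q(h_p,h_q),\qquad
|E_0|_\eta\le C\mu N^32^{-10N}\le C\mu2^{-N}. \tag{21}
$$

### C. Error of the constitutive law

Let $L=2\kappa$. We consider functions $U_k(\xi)$ on the set $|k|\le3\kappa$, $|\xi|\le L$, and write $\|U\|_\infty$ for their supremum there. On this set $|x|,|y|\le\eta$, so symbols are controlled by $|\cdot|_\eta$. A $\xi$ derivative multiplies this norm by at most $2N\delta/\eta\le1$ on ${\cal A}_{2N}$. It follows that $S$, $\partial_\xi S$ and $\partial_\xi^2S$ are bounded by $C$ for all $\nu$ and $s$.

Let $\gamma\le1$ be a small absolute constant to be fixed below, and let $0\le\lambda\le\gamma\delta/\eta$. We use the norm

$$
\|U\|^2=\sum_{|k|\le L}\int_{-L}^LW_k^2|U_k|^2d\xi,\qquad
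W_k=\frac{e^{-\lambda k^2}}{\varrho^2},\qquad \varrho^2=1+k^2+(\xi-k)^2, \tag{22}
$$

and its scalar product $(\cdot,\cdot)$. We have $\sum_k\int\varrho^{-4}d\xi\le C$. For $|k|,|k+j|\le3\kappa$ we also have

$$
W_k/W_{k+j}\le(1+\sqrt2|j|)^2e^{3|j|/4}\le C4^{|j|}.
$$

Separating the terms of (9) with $|k+j|>L$ gives

$$
\|uU\|\le C4^n|u|_\eta\big(\|U\|+e^{-\lambda L^2}\|U\|_\infty\big),\qquad u\in{\cal A}_n,\ n\le N. \tag{23}
$$

Next we estimate ${\cal K}$. The terms $ik\nu-\delta\xi^2$ make a nonpositive contribution to ${\rm Re}(U,{\cal K}U)$. For the transport term,

$$
\int_{-L}^LW_k^2(k-\xi)\partial_\xi|U_k|^2d\xi
=\Big[(k-\xi)W_k^2|U_k|^2\Big]_{-L}^L+\int_{-L}^L\big[W_k^2+(\xi-k)\partial_\xi W_k^2\big]|U_k|^2d\xi .
$$

The boundary term is nonpositive because $|k|\le L$, and $(\xi-k)\partial_\xi W_k^2\le0$. Transport therefore contributes at most $\|U\|^2/2$.

Since $\beta$ is real, each pair $k,k+1$ in $[-L,L]$ contributes to ${\rm Re}(U,i\xi\beta U)$ an integrand of modulus at most

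$$
\tfrac12\mu|\xi|\,|W_k^2-W_{k+1}^2|\,|U_kU_{k+1}|\le C\mu|\xi|(\varrho^{-1}+\lambda L)\,W_kW_{k+1}|U_kU_{k+1}| .
$$

Here $|\xi|\le\sqrt2\varrho$ and $\mu\lambda L^2\le\gamma$. The two remaining terms, which contain $U_{\pm(L+1)}$, are estimated by the Cauchy-Schwarz inequality and $\int\xi^2\varrho^{-4}d\xi\le C$. Altogether,

$$
{\rm Re}(U,{\cal K}U)\le\big[\tfrac12+C(\eta+\gamma)\big]\|U\|^2+C\mu e^{-\lambda L^2}\|U\|\,\|U\|_\infty . \tag{24}
$$

We need $S$ at the point $\xi=0$, so we also differentiate (12):

$$
(\partial_s-{\cal K}+2+h_\theta)\partial_\xi S=\big[i\beta-2\delta\xi-(\partial_\xi h_\theta)\big]S-\partial_\xi(Ef). \tag{25}
$$

Let $Y_\nu^2=\|S\|^2+\|\partial_\xi S\|^2$ and $Y=\sup_\nu Y_\nu\le C$. The Sobolev inequality on $|\xi|\le1$ gives

$$
|S_k(0)|\le C(1+k^2)e^{\lambda k^2}Y\le C2^{|k|}Y,\qquad |k|\le\kappa . \tag{26}
$$

The symbol $h_n$ involves only modes with $|k|\le2n\le\kappa$. Thus $h'[ikS_k(0)]$ is bounded by $CY\sum_n2n4^n\alpha_n\le C\mu Y$. Together with (21), this yields

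$$
\|Ef\|+\|\partial_\xi(Ef)\|\le C\mu(2^{-N}+Y).
$$

We take the scalar products of (12) with $S$ and of (25) with $\partial_\xi S$. Using (20), (23), (24) and $2\delta L\le\eta$, we obtain

$$
\tfrac12\partial_sY_\nu^2\le\big[-\tfrac12+C(\eta+\gamma)\big]Y_\nu^2+C\mu Y_\nu\big(Y+2^{-N}+e^{-\lambda L^2}\big).
$$

The constant $C$ does not depend on $\gamma$. We fix $\gamma$ and $\eta_0$ so that $C(\eta_0+\gamma)\le1/8$. Integration in time, a supremum over $\nu$ and Gronwall's lemma then give

$$
Y(s)\le Ce^{-s/4}+C\mu\big(2^{-N}+e^{-\lambda L^2}\big). \tag{27}
$$

The function $S$ does not depend on $\lambda$, so we may use a different $\lambda$ for each final time $s$. We choose $\lambda L^2=\sigma:=\min(s/4,c_1/\eta)$, with $c_1=\min(\gamma/64,2^{-16})$. This is admissible because $\delta L^2\ge1/64$, and it ensures $2^{-N}\le e^{-\sigma}$. For $|k|\le\kappa=L/2$, Eqs. (26) and (27) give

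$$
|S_k(0)|\le C(1+k^2)e^{\sigma/4}\big(e^{-s/4}+\mu e^{-\sigma}\big)\le C(1+k^2)\big(e^{-s/6}+\mu e^{-c/\eta}\big).
$$

Finally, $S_k(0)=J_k-J_k^{(N)}(P)$, and the last sum in (20) bounds $J^{(N)}_k-J^{(n)}_k$. We have proved our main result.

**Theorem 1.** *There are absolute constants $\eta_0,c,C>0$ with the following property. Let $\eta\le\eta_0$, let $g$ be any probability measure, and take any solution of (3) satisfying (4). Then, for all $\nu$, $s\ge0$, $|k|\le\kappa$ and $1\le n\le N$,*

$$
\big|J_k-J_k^{(n)}(P)\big|\le2\mu\,(n+1)!\,(16\eta)^n+C(1+k^2)\big(e^{-s/6}+\mu e^{-c/\eta}\big). \tag{28}
$$

*For $n=N$ the first term can be omitted.*

The solution of (3) and the symbols $h_n$ are continuous as $\delta\to0$, so (28) also holds without noise, for every $k$. For stationary and time-periodic solutions the initial layer $e^{-s/6}$ drops out.

Let us compare (28) with Eq. (2). The first term of the expansion is

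$$
h_1=\mu\,{\rm Im}\left[e^{-i\theta}\int\frac{P_1(\nu')\,g(d\nu')}{1+i(\nu'-\nu)}\right]. \tag{29}
$$

Inertia thus weakens the coupling between oscillators of different frequencies and gives it a phase lag. The integral converges for every $g$. The frequency moment in (2) appears only when the denominator is expanded.

That expansion is legitimate if $|\nu|\le A\eta$ on the support of $g$, as in the scaling of [3]. Then (16) gives

$$
h_1+h_2=\beta-(\nu+\beta)\beta_\theta-\dot\beta-x\beta_\theta+O(\mu\eta^2),\qquad \dot\beta=\beta'\big[ik((\nu+\beta)P)_k\big],
$$

with a constant depending on $A$. Since $|x|\le\eta^2|k|$, Theorem 1 with $n=2$ yields

$$
J_k=i\delta kP_k+\big([\beta-(\nu+\beta)\beta_\theta-\dot\beta]P\big)_k+O\big((1+k^2)(\mu\eta^2+e^{-s/6})\big). \tag{30}
$$

In the original units, (6) and (30) are Eq. (2) with a remainder. After the initial layer, this remainder is of order $\eta^2$ relative to the coupling term, uniformly in time.

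## III. Accuracy and limits of the reduced equations

A small error in the current is useful only if the closed equation does not amplify it too quickly. This needs proof, because $J^{(n)}$ contains high derivatives of $P$. We first bound the amplification and then examine how far truncation can reduce the error.

### A. Solutions of the reduced equation

For $1\le n\le N$ and $s_1\ge0$, consider

$$
\partial_s\tilde P_k=ik\big[\nu\tilde P_k+J_k^{(n)}(\tilde P)\big],\qquad \tilde P_k(s_1)=P_k(s_1),\qquad |k|\le\kappa, \tag{31}
$$

with $\tilde P_k=0$ for $|k|>\kappa$. Once the factors $e^{ik\nu s}$ are removed, the right-hand side is a bounded polynomial map on bounded Borel functions of $\nu$. Picard iteration gives a unique solution, which continues as long as it stays bounded.

The recursion (16) is invariant under $(j,k_l,\Gamma)\mapsto(-j,-k_l,\overline\Gamma)$. Hence $\tilde P_{-k}$ remains the complex conjugate of $\tilde P_k$, and $h^{(n)}$ is real at $x=y=0$.

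Let $d_k=P_k-\tilde P_k$ for $|k|\le\kappa$, so that $d_0=0$. Let $u$ and $w$ be the symbol $h^{(n)}$ evaluated at $\tilde P$ and at $P$, respectively. With $j=l-k$, and with symbols taken at $(x,y)=(i\delta k,-i\delta k)$, we have

$$
\partial_sd_k=(ik\nu-\delta k^2)d_k+ik\sum_{|l|\le\kappa}\hat u_jd_l+ikG_k, \tag{32}
$$

$$
G_k=\sum_{|l|\le\kappa}(\hat w_j-\hat u_j)P_l+\sum_{|l|>\kappa}\hat w_jP_l+\big[J_k-J_k^{(n)}(P)\big].
$$

Now put $\lambda=\gamma'\delta/\eta$, where $\gamma'\le1$ is another small absolute constant, and define

$$
V_k=(1+k^2)^{-2}e^{-\lambda k^2},\qquad z_k=V_kd_k,\qquad X_\nu=\|z\|_{\ell^2},\qquad X=\sup_\nu X_\nu .
$$

We work on a time interval where $X\le1$. For $1\le|k|\le\kappa$ we have $\lambda k^2\le|k|/8$, whence $1+V_k^{-1}\le8^{|k|}$. In any monomial of $h_p$, therefore,

$$
\Big|\prod\tilde P_{k_l}\Big|\le8^{2p},\qquad \Big|\prod\tilde P_{k_l}-\prod P_{k_l}\Big|\le8^{2p}X. \tag{33}
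$$

By (20) and (33), the first sum in $G_k$ is at most $C\mu X$. The second is at most $C\mu$ and vanishes for $|k|\le\kappa/2$. The last term is bounded by Theorem 1. Thus

$$
\|kVG\|_{\ell^2}\le C\mu\big[X+e^{-\lambda\kappa^2/4}+(n+1)!\,(16\eta)^n+e^{-c/\eta}\big]+Ce^{-s/6}. \tag{34}
$$

To handle the sum in (32), write $\hat u_j=\hat u_j(0,0)+\delta k\,r_{jk}$. The term $h_1$ does not depend on $x$ or $y$, so it does not contribute to $r_{jk}$. The first two bounds in (20), with (33) and $\delta|k|\le\eta$, give

$$
\sum_j4^{|j|}|\hat u_j(0,0)|\le C\mu,\qquad
\sum_j4^{|j|}\sup_k|r_{jk}|\le\frac1\eta\sum_{p=2}^N2^{8p}\alpha_p\le C\mu . \tag{35}
$$

Let $\tau=\ln(V_k/V_l)$. For $|k|,|l|\le\kappa$,

$$
e^{|\tau|}\le(1+|j|)^4e^{|j|/4}\le C2^{|j|},\qquad
|\tau|\le|j|\,|k+l|\left[\frac2{1+\min(k^2,l^2)}+\lambda\right].
$$

Since $|k|\le(1+|j|)|l|$ for $l\ne0$, the terms with $r_{jk}$ contribute at most $C\mu\delta\|kz\|_{\ell^2}^2$ to $\frac12\partial_sX_\nu^2$. Because $u$ is real at $x=y=0$, the terms with $\hat u_j(0,0)$ contribute exactly

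$$
\frac i2\sum_{k,l}\hat u_j(0,0)\,(ke^\tau-le^{-\tau})\,z_l\overline{z_k}. \tag{36}
$$

We have $ke^\tau-le^{-\tau}=(k+l)\sinh\tau-j\cosh\tau$, and

$$
(k+l)^2=4kl+j^2\le(4+j^2)\big[1+\min(k^2,l^2)\big].
$$

It follows that $|ke^\tau-le^{-\tau}|\le C4^{|j|}(1+\lambda|kl|)$. By (35) and $\mu\lambda\le\gamma'\delta$, the sum (36) is at most $C\mu X_\nu^2+C\gamma'\delta\|kz\|_{\ell^2}^2$. Collecting these estimates,

$$
\tfrac12\partial_sX_\nu^2\le-\delta\big[1-C(\mu+\gamma')\big]\|kz\|_{\ell^2}^2+C\mu X_\nu^2+X_\nu\|kVG\|_{\ell^2}.
$$

We fix $\gamma'$, and decrease $\eta_0$ if necessary, so that the first term is nonpositive. Then $\lambda\kappa^2\ge c/\eta$. Using (34), $X(s_1)=0$ and Gronwall's lemma, we find

$$
X(s)\le\Delta_n(s):=Ce^{C\mu(s-s_1)}\big[(n+1)!\,(16\eta)^n+e^{-c/\eta}+e^{-s_1/6}\big]. \tag{37}
$$

The function $X$ is continuous, because the term $ik\nu$ does not affect $|d_k|$. The assumption $X\le1$ therefore persists while $\Delta_n<1$, and it keeps $\tilde P$ bounded. This proves the following statement.

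**Theorem 2.** *Under the assumptions of Theorem 1, with $\delta>0$, the solution of (31) exists as long as $\Delta_n(s)<1$. During that time, for all $\nu$ and $|k|\le\kappa$,*

$$
|P_k-\tilde P_k|\le(1+k^2)^2e^{\delta k^2/\eta}\,\Delta_n(s). \tag{38}
$$

In particular, take $n=N$ and $s_1=1/\eta$, that is, $t_1=m/\eta\le1/K$. Since $(N+1)!\,(16\eta)^N\le2^{-9N}$, the order parameter $\tilde Z$ of the reduced equation satisfies

$$
|Z(t)-\tilde Z(t)|\le Ce^{-c/\eta},\qquad t_1\le t\le t_1+\frac{c}{K\eta}. \tag{39}
$$

No stability of the solution has been assumed.

### B. Divergence of the series

Consider identical oscillators, $\nu=0$, with any $\mu>0$ and $\delta\ge0$. The recursion (16) defines $h_n$ for every $n$. Let $\chi_n$ be the coefficient of $e^{-in\theta}$ in $h_n$, so that $\chi_1=\mu Z/(2i)$.

If $\chi_1,\dots,\chi_n$ do not depend on $x,y$, then $\Lambda h_n$ has no harmonic $e^{-i(n+1)\theta}$. Only the first term of $Q$ contributes to that harmonic, and $\chi_{n+1}=i\sum_{p+q=n+1}p\,\chi_p\chi_q$. By induction,

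$$
\chi_n=-ia_n(\mu Z/2)^n,\qquad a_1=1,\qquad a_{n+1}=\sum_{p+q=n+1}p\,a_pa_q . \tag{40}
$$

We have $a_2=1$ and $a_{n+1}\ge(n+1)a_n$ for $n\ge2$, so $a_n\ge n!/2$. For the density $P=(1+\cos\theta)/(2\pi)$, it follows that

$$
|(h_nP)_{n+1}|=\tfrac12a_n(\mu/4)^n\to\infty .
$$

The terms of the series for the current are thus unbounded in $L^1(d\theta)$, however small the inertia and whatever the noise.

The same growth occurs along an actual solution. Let $\delta=0$ and place half of the oscillators at each of the phases $\pm\phi$. Then $P_k=\cos k\phi$, and (3) reduces to

$$
\phi_{ss}+\phi_s=-\tfrac12\mu\sin2\phi .
$$

This damped pendulum has an orbit from the saddle $\phi=\pi/2$ to $\phi=0$, along which $|\phi_s|\le\mu/2$. By a time translation, any $\phi\in(0,\pi/2)$ is reached at any prescribed time by a solution satisfying (4).

At $\delta=0$ only $x=y=0$ enters (17). There $T$ is the identity, $\Lambda$ and the source $(x+y)\beta_\theta$ vanish, and $h_n$ is odd in $\theta$ when $P$ is even. Let $u_n(\phi)$ be the value of $h_n$ at $\theta=\phi$ for the two-cluster density. Then $ik(h_qP)_k=u_q\,\partial_\phi P_k$, and (16) becomes

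$$
u_1=-\tfrac12\mu\sin2\phi,\qquad u_{n+1}=-\sum_{p+q=n+1}u_q\,\frac{du_p}{d\phi}.
$$

Hence $u_n$ is an odd, $\pi$-periodic trigonometric polynomial whose coefficient of $e^{2in\phi}$ is $\frac i2a_n(\mu/2)^n$.

Now $J_1^{(n)}-J_1^{(n-1)}=iu_n\sin\phi$. The maximum of its modulus is attained in $(0,\pi/2)$ and is at least the modulus $\frac14a_n(\mu/2)^n$ of its highest Fourier coefficient. For every $n\ge2$, and at arbitrarily late times, there is therefore a solution with

$$
\max_{l=n-1,\,n}\big|J_1-J_1^{(l)}(P)\big|\ge\frac{n!}{16}\Big(\frac\mu2\Big)^n\ge\frac1{16}e^{-2/\mu}. \tag{41}
$$

In this example $\eta=\mu$. Thus the factorial in (28) is optimal up to a geometric factor. Moreover, no estimate uniform in the noise can be better than $e^{-2/\eta}/16$ at two consecutive orders.

## IV. Conclusions

We have extended the two-term formal equation of [3] to a hierarchy of closures with proved error bounds. The closures are given by the algebraic recursion (16). They hold uniformly in time after an initial layer, for any natural frequency distribution, and for wave numbers up to order $(mD)^{-1/2}$. Keeping a number of terms proportional to $1/\eta$ gives a reduced equation that is exponentially accurate up to times of order $1/(K\eta)$.

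Three features of the construction make this possible:

1. The defect $S$ satisfies an exact damped kinetic equation, so no smoothness of the phase density is needed.
2. Free rotation is included in the operator $T$ that is inverted, so no frequency moments appear.
3. The higher derivatives in the reduced equation carry factors of the noise strength, so diffusion controls them uniformly as $D\to0$.

We have not optimized the constants, and the resulting $\eta_0$ is very small. The lower bound (41) is proved in the noiseless limit. The best exponent at a fixed positive ratio $\epsilon/\mu$ remains open.
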